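\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{Div}
\newcommand{\HC}{\mathscr{H}}
\newcommand{\F}{\mathbb{F}_{q^2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the Korchm\'aros-Nagy bound for Hermitian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Korchm\'aros and Nagy \cite{KN} showed that the designed minimum distance can be improved for a family of differential codes $C_\Omega(D,mP)$ on the Hermitian curve, $P$ being a place of degree $3$. Their proof depends on Noether's ``AF+BG'' theorem and ends with a case analysis of conics and cubics. We give a short proof of their theorem, including its assertion on equality. It uses one dimension count and the fact that no differential has a simple pole as its only pole.
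\end{abstract}

\section{Introduction}
A differential algebraic-geometry code $C_\Omega(D,G)$ consists of the vectors of residues, at the rational places in $D$, of the differentials $\omega$ with $\Div(\omega)\succeq G-D$. On a curve of genus $g$, a comparison of degrees shows that its minimum distance $d$ is at least the \emph{designed minimum distance} $\delta=\deg G-(2g-2)$. The difference $d-\delta$ is the number of zeros, beyond those prescribed by $G$, of a differential giving a word of minimum weight. To improve on $\delta$ is therefore to show that such extra zeros must exist.

Garcia, Kim and Lax \cite{GKL} did this by means of consecutive Weierstrass gaps at a rational place. Their result was extended to several places by Carvalho and Torres \cite{CT}, and to a place of higher degree by Matthews and Michel \cite{MM}. For the related floor and order bounds, see \cite{DKP,LM}.

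Korchm\'aros and Nagy \cite{KN} treated the case $G=mP$, where $P$ is a degree $3$ place of the Hermitian curve over $\F$. They found the gaps at $P$, and their main theorem \cite[Theorem 5.10]{KN} goes beyond the Matthews-Michel bound. Its proof passes to an equivalent functional code and applies Noether's theorem. The resulting polynomial identity is studied in a series of lemmas on intersection multiplicities, and four configurations are then excluded to settle the case of equality. We are not aware of another proof. The closest later work is by Borges and Cunha \cite{BC}, who determined the pure gaps at the three points over $P$, for a wider class of plane curves, and applied the Carvalho-Torres bound to them.

We reprove the main theorem of \cite{KN} as Theorem \ref{th:main}. Three ideas are taken from \cite{KN}: the triangle of tangents at the points over $P$, the separation of the extra zeros at $P$ from the others, and an auxiliary curve of small degree through the latter. Estimating the number of extra zeros by the linear conditions they impose is also the principle behind the floor bounds.

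Two changes make the proof short. In Section \ref{sec:gaps}, one application of the residue theorem replaces Noether's theorem and the lemmas on intersection multiplicities. In Section \ref{sec:main}, we prescribe the contact of the auxiliary curve at $P$ from the start. One dimension count then gives both the bound and the assertion on equality, so that no configurations remain to be examined. The functional code is not needed, and no result of \cite{KN} or \cite{BC} is assumed in the proof. Section \ref{sec:ex} contains examples.

\section{Background and Preliminary Results}
General references are \cite{HKT} and \cite{Sti}. The Hermitian curve $\HC$ over $\F$ is the non-singular plane curve of degree $q+1$ with affine equation $X^{q+1}-Y^q-Y=0$. Its function field is $\F(\HC)=\F(x,y)$. The line at infinity cuts out the divisor $L=(q+1)P_\infty$. Divisors are defined over $\F$ unless otherwise stated. We write $\sim$ for linear equivalence, $v_P(B)$ for the coefficient of a place $P$ in a divisor $B$, and $\ell(B)$ for the dimension of the Riemann-Roch space $\mathscr L(B)$.

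We use two classical facts. First, the canonical divisors of a non-singular plane curve of degree $q+1$ are the divisors equivalent to $(q-2)L$. In particular, $2g-2=q^2-q-2$. Second, over the algebraic closure, the residues of a differential have sum zero.

Let $0\le t\le q$. The monomials $x^iy^j$ with $i+j\le t$ lie in $\mathscr L(tL)$, and they are linearly independent since $t<\deg\HC$. An effective divisor $F$ imposes at most $\deg F$ linear conditions on $\mathscr L(tL)$. Hence
\begin{equation}\label{eq:count}
\ell(tL-F)\ge \tfrac12(t+1)(t+2)-\deg F .
\end{equation}

Fix a place $P$ of degree $3$. Over the algebraic closure, $P=P_1+P_2+P_3$ with three distinct affine points which the $q^2$-Frobenius map permutes cyclically. Let $P_1=(\xi,\eta)$, so that $P_2=(\xi^{q^2},\eta^{q^2})$. Both points are on the line $Y=\xi^qX-\eta^q$, and on this line
\[X^{q+1}-Y^q-Y=(X-\xi)^q(X-\xi^{q^2}).\]
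Thus this line and its conjugates cut out the divisors
\[L_1=qP_1+P_2,\qquad L_2=qP_2+P_3,\qquad L_3=qP_3+P_1,\]
each equivalent to $L$ over $\mathbb F_{q^6}$. The union of the three lines is defined over $\F$, and it gives
\begin{equation}\label{eq:triangle}
(q+1)P\sim 3L .
\end{equation}

Let $D=Q_1+\dots+Q_{q^3}$ be the sum of the affine $\F$-rational points of $\HC$. The code $C_\Omega(D,mP)$ consists of the vectors $(\mathrm{res}_{Q_i}\,\omega)_i$, where $\omega$ is a differential of $\F(\HC)$ with $\omega=0$ or $\Div(\omega)\succeq mP-D$. Its designed minimum distance is
\[\delta=3m-(q^2-q-2).\]
Its dimension is at least $q^3-\ell(mP)\ge q^3-3m-1$, which is positive for all $m$ considered below.

\section{Orders of contact at a place of degree three}\label{sec:gaps}
The following lemma excludes certain coefficients at $P$ for the divisors in the linear series $|tL|$. For $3\mid t$ it is one half of the gap theorem \cite[Theorem 3.1]{KN}, and for $t\ge3$ it also follows from the dimension formulas in \cite[Lemmas 5.1 and 5.2]{BC}. We prove it directly, by the classical method of detecting a gap with a differential.

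\begin{lemma}\label{lm:contact}
Let $B\sim tL$ be an effective divisor of $\F(\HC)$, and let $s=v_P(B)$. If $1\le s\le q$, then $s<t$.
\end{lemma}
\begin{proof}
Suppose that $s\ge t$. Over the algebraic closure,
\[B-L_1+(s-t)L_2+(q-1-s)L_3\]
is equivalent to $(q-2)L$, so it is the divisor of a differential. Its coefficients at $P_1$, $P_2$ and $P_3$ are
\[-1,\qquad (s-1)+q(s-t)\ge0,\qquad (s-t)+(q-1)(q-s)\ge 0,\]
and elsewhere it agrees with $B$. The differential thus has a simple pole at $P_1$ and no other pole. This contradicts the residue theorem.
\end{proof}

\section{Proof of the Korchm\'aros-Nagy bound}\label{sec:main}
Throughout this section, the integer $m$ satisfies
\begin{equation}\label{eq:range}
q^2-q-2\le 3m\le 2q^2-q-2,\qquad m=m_1(q+1)+m_0,\quad 1\le m_0\le q,
\end{equation}
with integers $m_0,m_1$ such that
\begin{equation}\label{eq:K}
K=2q-3m_1-m_0-4\ge 0 .
\end{equation}
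Put $a=3m_1-q+5$, so that $a+K+m_0=q+1$. Since $3(m_1+1)(q+1)>3m\ge(q-2)(q+1)$, we have $a\ge1$.

Let $\omega$ be a differential giving a non-zero word of minimum weight $d$ in $C_\Omega(D,mP)$, and let $S$ be the sum of the $d$ places of $D$ where its residue is not zero. At the other places of $D$, it has no pole. Therefore
\[\Div(\omega)=(m+r)P+E-S,\qquad r\ge0,\quad E\succeq0,\quad P\notin\supp E .\]
Taking degrees gives
\begin{equation}\label{eq:excess}
d=\delta+3r+\deg E .
\end{equation}
Put $k=K-r$. Then $m+r=(m_1+1)(q+1)-(a+k)$. From $\Div(\omega)\sim(q-2)L$ and \eqref{eq:triangle},
\begin{equation}\label{eq:class}
S-E+(a+k)P\sim aL .
\end{equation}

\begin{lemma}\label{lm:empty}
Assume that $k\ge0$ and $t\le\min\{m_0,k+3\}$. Then no divisor $B\sim tL$ of $\F(\HC)$ satisfies both $B\succeq E$ and $v_P(B)\ge t-k$.
\end{lemma}
\begin{proof}
Such a divisor $B$ is effective, so $t\ge0$. Take a counterexample with $t$ least, and let $s=v_P(B)$. If $s>q$, then $B-(q+1)P\sim(t-3)L$ is a smaller counterexample, because $P\notin\supp E$ and $t-3-k\le0$. Hence $s\le q$. By Lemma \ref{lm:contact}, $s=0$ or $s<t$. In either case, $s\le m_0-1$.

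The divisor $B-E+S+(a+k)P$ is effective, and by \eqref{eq:class} it is equivalent to $(t+a)L$. Its coefficient at $P$ is $s+a+k$, where
\[1\le s+a+k\le (m_0-1)+a+K=q .\]
Lemma \ref{lm:contact} now gives $s+a+k<t+a$. Thus $s<t-k$, a contradiction.
\end{proof}

\begin{theorem}[Korchm\'aros-Nagy]\label{th:main}
Let $P$ be a degree $3$ place of $\F(\HC)$, and let $m$ satisfy \eqref{eq:range} and \eqref{eq:K}. Then the minimum distance $d$ of $C_\Omega(D,mP)$ has at least one of the following properties:
\begin{enumerate}
\item[\rm(i)] $d=\delta+3(q+1-m_0)$;
\item[\rm(ii)] $d\ge\delta+\frac12(m_0+1)(m_0+2)$;
\item[\rm(iii)] $d\ge\delta+3K$, with equality only if $m_0\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $k<0$, then $r>K$, and \eqref{eq:excess} gives $d>\delta+3K$. So (iii) holds.

Let $k\ge0$, and put
\[t=\min\{m_0,k+3\},\qquad F=E+\max\{t-k,0\}\,P .\]
For a non-zero $f\in\mathscr L(tL-F)$, the divisor $B=\Div(f)+tL$ would contradict Lemma \ref{lm:empty}. Hence $\ell(tL-F)=0$. Since $1\le t\le q$, inequality \eqref{eq:count} yields
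\[\deg F\ge\tfrac12(t+1)(t+2).\]
If $t\le k$, then $t=m_0$ and $F=E$, so (ii) follows from \eqref{eq:excess}. If $t>k$, then $\deg F=d-\delta-3K+3t$ by \eqref{eq:excess}, and so
\[d\ \ge\ \delta+3K+\tfrac12(t-1)(t-2).\]
The last term is non-negative. It is positive if $m_0\ge3$, since then $t\ge3$. This proves (iii).
\end{proof}

\begin{rem}
The proof shows that (ii) or (iii) always holds. We have kept (i) to match the statement in \cite{KN}. It is a special case of (iii), since $q+1-m_0=K+a>K$.
\end{rem}

\section{Examples}\label{sec:ex}
The following codes are among those discussed in \cite{KN}. Let $0<3u\le q$, and suppose that $m=(2u-1)q-u-1$ lies in the range \eqref{eq:range}. Then $m_1=2u-2$ and $m_0=K=q+1-3u$. Since
\[\tfrac12(m_0+1)(m_0+2)=3m_0+\tfrac12(m_0-1)(m_0-2),\]
each of (ii) and (iii) gives the Matthews-Michel bound $d\ge\delta+3m_0$, and shows that this inequality is strict for $m_0\ge3$.

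For $q=8$ and $m=21$, we have $\delta=9$ and $m_0=K=3$. Hence $d\ge19$, one more than the Matthews-Michel bound.

For $q=7$ and $m=18$, we have $\delta=14$ and $m_0=K=2$. Hence $d\ge20$. A word of weight $20$ was found by computer in \cite[Section 6]{KN}, so the inequality $d\ge\delta+3m_0$ need not be strict for $m_0=2$.

\end{document}
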